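\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}

\title{\bf Superspecial trigonal curves of genus $5$:\\
a proof by hand in characteristic $7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kudo and Harashita showed by computer that no trigonal curve of genus $5$ is
superspecial in characteristic $7$. We give a short proof of this theorem that
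needs no computer. We also reprove their theorems over $\F_{11}$ and $\F_{13}$,
but only for curves whose trigonal map is geometrically Galois.
\end{abstract}

\section{Introduction}

Fix a prime $p\ge5$. All curves below are smooth, projective and geometrically
connected over a perfect field of characteristic $p$. A curve is
\emph{superspecial} when its Jacobian becomes a product of supersingular elliptic
curves over the algebraic closure. It is \emph{trigonal} when it has a map of
degree $3$ to $\bP^1$. In genus $5$ this map is unique up to automorphisms of
$\bP^1$, and we call the curve \emph{cyclic} if the map is Galois over the
algebraic closure.

Ekedahl \cite{Ek} bounded the genus of a superspecial curve by $p(p-1)/2$.
Baker \cite{Ba} and Re \cite{Re} recovered this bound from the Cartier operator and
linear systems. The bound does not exclude genus $5$ for any $p\ge5$.
Kudo and Harashita \cite[Theorems A, B and C]{KH} determined the superspecial
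trigonal curves of genus $5$ in characteristic $7$, over $\F_{11}$ and over
$\F_{13}$; see also the survey \cite{KuS}. They put a singular plane quintic $F=0$
into one of six normal forms, and solved $25$ equations taken from $F^{p-1}$ by
Gr\"obner bases and exhaustive search. The same Hasse--Witt matrix was later
treated by hand for $p=2,3$ by Zhou \cite{Zh}, and for the curves
$xyz^3+a_1x^5+a_2y^5=0$ by Kudo \cite{KuN}. We know of no earlier proof of any of
the three theorems of \cite{KH} that avoids the computer.

We prove the following statements, lettered as in \cite{KH}.

\begin{theo}\label{A}
In characteristic $7$, no trigonal curve of genus $5$ is superspecial.
\end{theo}

\begin{theo}[cyclic case]\label{B}
Let $C$ be a superspecial cyclic trigonal curve of genus $5$ over $\F_{11}$. Then
$C$ has a plane model over $\F_{11}$ of one of the forms
\begin{gather*}
xyz^3+a_1x^5+a_2y^5=0,\qquad a_1a_2\ne0,\\
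(x^2-2y^2)z^3+a(x^5+9x^3y^2+9xy^4)+b(x^4y+4x^2y^3+3y^5)=0,\qquad (a,b)\ne(0,0).
\end{gather*}
\end{theo}

\begin{theo}[cyclic case]\label{C}
If $p\equiv1\pmod3$, for instance if $p=13$, then no cyclic trigonal curve of genus
$5$ in characteristic $p$ is superspecial.
\end{theo}

Theorem \ref{A} is the full Theorem A of \cite{KH}. \emph{Theorems \ref{B} and
\ref{C} fall short of their counterparts}, which do not assume that the curve is
cyclic. For non-cyclic curves over $\F_{11}$ and $\F_{13}$ we have no substitute
for the computation in \cite{KH}. No result of \cite{KH} is used in our proofs.

The strategy for Theorem \ref{A} is to integrate the regular differentials instead
of computing a Hasse--Witt matrix. Let $t$ be a function of degree $3$, let $u$ be
a nonzero function of trace zero over $\bP^1$ whose poles are bounded by those of
$t^3$, and let $\Omega$ be the space of regular differentials. First, a dimension
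count gives three independent polynomials $\alpha(t)$ of degree at most $4$ with
$d(\alpha u)\in\Omega+t^7\Omega$. Second, taking traces shows that certain
coefficients of two polynomials linear in $\alpha$ vanish. Third, unless the curve
is cyclic, these conditions determine $du/u$ and force the norm of $u$ to have too
many zeros. The argument works over the algebraic closure, so it needs neither
descent to $\F_{49}$ nor a division into nodal and cuspidal quintics.

The tools are classical. The splitting of a triple cover by the trace goes back
to Maroni's work on trigonal curves; see Miranda \cite{Mi}. The sheaf of locally
exact differentials is that of Serre \cite{Se} and Raynaud \cite{Ra}. The idea of
extracting functions with poles along $p$ times a divisor from the vanishing of the
Cartier operator appears in \cite{Ba,Re}. The cyclic case uses the usual
decomposition into eigenspaces, as in Elkin \cite{El}, and we claim no novelty for
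the parity argument proving Theorem \ref{C}.

Section \ref{sec:2} sets up the traces and gives the dimension count.
Section \ref{sec:3} derives normal forms in the cyclic and non-cyclic cases.
Section \ref{sec:4} proves the theorems and explains where the method stops.

\section{Trigonal curves and exact differentials}\label{sec:2}

Let $k$ be algebraically closed of characteristic $p\ge5$, let $C$ be a curve of
genus $5$ over $k$, and let $\pi:C\to\bP^1$ have degree $3$. Choose a coordinate
$t=x/y$ on $\bP^1$. We write $D=\pi^*(\infty)$, $L(nD)=H^0(C,\cO_C(nD))$,
$\Omega=H^0(C,\Omega^1_C)$ and $h'=dh/dt$. Traces and norms are taken from $k(C)$
to $k(t)$. Recall that the trace commutes with $d$, and that the trace of a
differential regular along a fibre of $\pi$ is regular at the point below.

\subsection{Functions of trace zero}

\begin{lem}\label{lem:split}
We have $\pi_*\cO_C=\cO\oplus\mathcal E$, where
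$\mathcal E=\ker\Tr\simeq\cO(-3)\oplus\cO(-4)$.
\end{lem}

\begin{proof}
The trace splits off $\cO$ because $p\ne3$. Write
$\mathcal E\simeq\cO(-m)\oplus\cO(-n)$ with $m\le n$. Euler characteristics give
$m+n=7$. A nonzero section $u$ of $\mathcal E(m)$ generates $k(C)$ over $k(t)$, so
$1,u,u^2$ define an injection $\cO\oplus\cO(-m)\oplus\cO(-2m)\to\pi_*\cO_C$.
Comparing degrees gives $3m\ge7$, whence $(m,n)=(3,4)$.
\end{proof}

Let $u\in L(3D)$ and $v\in L(4D)$ correspond to the two summands of $\mathcal E$.
The functions of trace zero in $L(nD)$ are then the
\begin{equation}\label{eq:basis}
\alpha u+\beta v\qquad(\alpha,\beta\in k[t],\ \deg\alpha\le n-3,\ \deg\beta\le n-4).
\end{equation}
We are free to scale $u$, and to replace $v$ by $v+\ell u$ with $\deg\ell\le1$. Put
\[
A=\Tr(u^2),\qquad B=\Tr(uv),\qquad N=\Tr(u'v),\qquad T=\Nm(u).
\]
These are polynomials in $t$, and $A$, $B$, $\Tr(v^2)$, $T$ have degrees at most
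$6$, $7$, $8$, $9$ respectively. Intrinsically, $A$ and $T$ are binary forms of
degrees $6$ and $9$ attached to $\pi$ up to scalars.

\begin{lem}\label{lem:deg}
\begin{enumerate}
\item[\rm(1)] If $h\in L(nD)$ and $\omega\in\Omega$, then $\Tr(h\omega)/dt$ is a
polynomial of degree at most $n-2$. In particular $\Tr\omega=0$.
\item[\rm(2)] $\deg(tN-3B)\le6$. In particular $\deg N\le6$.
\item[\rm(3)] $\deg\bigl(A\Tr(v^2)-B^2\bigr)\ge12$.
\item[\rm(4)] $C$ is cyclic if and only if $A=0$, and then $u^3=T$.
\end{enumerate}
\end{lem}

\begin{proof}
A differential $r(t)\,dt$ is regular at $\infty$ exactly when $\deg r\le-2$.
Applying this to $\Tr(t^{-n}h\omega)$ gives (1). Applying it to
$\Tr\bigl(t^{-4}v\,d(t^{-3}u)\bigr)=t^{-8}(tN-3B)\,dt$ gives (2).

The integral basis $1,t^{-3}u,t^{-4}v$ at $\infty$ has discriminant
$3t^{-14}(A\Tr(v^2)-B^2)$. Since $\pi$ is tame of degree $3$, this vanishes at
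$\infty$ to order at most $2$, which is (3).

The minimal equation of $u$ is $u^3-\frac12Au-T=0$, so $A=0$ makes $\pi$ a Kummer
cover. Conversely, if $\pi$ is Galois, its group preserves the line $ku$ by
\eqref{eq:basis} with $n=3$. It acts there by a character of order $3$, so
$\Tr(u^2)=0$.
\end{proof}

\subsection{A necessary condition for superspeciality}

Let $\mathcal F$ be the absolute Frobenius of $C$, and let $\cB$ be the sheaf of
locally exact differentials, that is, the kernel of the Cartier operator. There is
an exact sequence
\begin{equation}\label{eq:B}
0\longrightarrow\cO_C\longrightarrow\mathcal F_*\cO_C
\overset{d}{\longrightarrow}\cB\longrightarrow0 .
\end{equation}
Scalars act on the last two terms through $p$-th powers, which does not affect
dimensions. If $C$ is superspecial, Frobenius is zero on $H^1(C,\cO_C)$, because it
is zero on $H^1(\cO)$ of a supersingular elliptic curve. The connecting map of
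\eqref{eq:B} is then bijective, and since $H^0(C,\cB)\subset\Omega$ we obtain
\begin{equation}\label{eq:iso}
\Omega=H^0(C,\cB)\overset{\sim}{\longrightarrow}H^1(C,\cO_C).
\end{equation}

\begin{prop}\label{prop:count}
If $C$ is superspecial, then the vector space
\[
S=\{\alpha\in k[t]:\ \deg\alpha\le p-3,\quad d(\alpha u)\in\Omega+t^p\Omega\}
\]
has dimension at least $10-p$.
\end{prop}

\begin{proof}
Tensoring \eqref{eq:B} with $\cO_C(D)$ gives an exact sequence
\[
L(pD)\overset{d}{\longrightarrow}H^0(C,\cB(D))\longrightarrow H^1(C,\cO_C(D)).
\]
By \eqref{eq:iso} the middle term contains $\Omega+t^p\Omega$. This sum is direct
because $\deg pD>8$, so it has dimension $10$. Lemma \ref{lem:split} gives
$\dim L(D)=2$, so the last term has dimension $3$ by Riemann--Roch. Hence a
subspace of $\Omega+t^p\Omega$ of dimension at least $7$ consists of differentials
$dh$ with $h\in L(pD)$. For such an $h$ we have $d\Tr h=\Tr dh=0$ by
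Lemma \ref{lem:deg}\,(1), so we may replace $h$ by $h-\frac13\Tr h$.

Thus the functions $h=\alpha u+\beta v\in L(pD)$ with $dh\in\Omega+t^p\Omega$ form
a space of dimension at least $7$. By \eqref{eq:basis}, the equation $\beta=0$
imposes at most $p-3$ linear conditions on it.
\end{proof}

\begin{cor}\label{cor:gaps}
Let $p=7$ and let $C$ be superspecial. Then $S$ contains nonzero polynomials of
three distinct degrees, all at most $4$. For every $\alpha\in S$,
\begin{align}
2\alpha'A+\alpha A'&\quad\text{has no terms of degree }2,3,4,5,6,\label{eq:gapA}\\
\alpha'B+\alpha N&\quad\text{has no terms of degree }3,4,5,6.\label{eq:gapB}
\end{align}
\end{cor}

\begin{proof}
The first claim says that $\dim S\ge3$. The two polynomials are
$2\Tr(u\,d(\alpha u))/dt$ and $\Tr(v\,d(\alpha u))/dt$. Substitute
$d(\alpha u)=\omega_0+t^7\omega_1$ and use Lemma \ref{lem:deg}\,(1) with $n=3$ and
$n=4$.
\end{proof}

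\section{Reduction to normal forms}\label{sec:3}

We keep the notation of Section \ref{sec:2}.

\subsection{Cyclic case}

\begin{prop}\label{prop:cyclic}
If $C$ is cyclic, then $T=q^2f$ for binary forms $q$ and $f$ of degrees $2$ and $5$
with $qf$ squarefree. If moreover $p=11$ and $C$ is superspecial, then $f$ is a
linear combination of the fifth powers of the two linear factors of $q$.
\end{prop}

\begin{proof}
By Riemann--Hurwitz the cover $u^3=T$ has seven branch points. These are the roots
of the form $T$ whose multiplicity is prime to $3$. As $T$ has degree $9$, it has
five simple roots and two double roots.

Move the double roots to $0$ and $\infty$, so that $u^3=t^2f(t)$ with
$f=f_0+\dots+f_5t^5$ and $f_0f_5\ne0$. For $i=1,2,3$ the differential
\[
t^iu^{-2}\,dt=u^{-11}\,t^{i+6}f^3\,dt
\]
is regular: its orders over $0$, over $\infty$ and over a root of $f$ are $3i-2$,
$10-3i$ and $0$. If $p=11$ and $C$ is superspecial, the Cartier operator kills it
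by \eqref{eq:iso}. Hence $t^{i+6}f^3$ has no terms of degree $10$ or $21$. In
particular $f^3$ has no terms of degree $1$, $2$, $3$ or $14$, which gives
successively $f_1=f_2=f_3=f_4=0$.
\end{proof}

\subsection{Non-cyclic case with $p=7$}

\begin{prop}\label{prop:noncyclic}
Let $p=7$ and let $C$ be superspecial and not cyclic. Then $t$ and $u$ can be
chosen so that $A=t^5+at$ with $a\ne0$, and $S$ contains $t$, $t^3$ and $t^4+a$.
\end{prop}

\begin{proof}
The binary sextic $A$ is nonzero by Lemma \ref{lem:deg}\,(4). Move a root of
largest multiplicity to $\infty$, and scale $u$ so that $A(t)$ is monic, of degree
$m\le5$. If $\alpha\in S$ is monic of degree $e$, the coefficient of $t^{m+e-1}$ in
$2\alpha'A+\alpha A'$ is $2e+m$. So \eqref{eq:gapA} requires $m+e\le2$, or
$m+e\ge8$, or $7\mid 2e+m$. The possibilities are
\[
\begin{array}{c|c|c|c|c|c|c}
m&0&1&2&3&4&5\\\hline
e&0,1,2&0,1,3&0&2&4&1,3,4
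\end{array}
\]
By Corollary \ref{cor:gaps} we have $m\in\{0,1,5\}$, and all three listed degrees
occur in $S$.

Suppose that $m\le1$. Then $1,t\in S$, so by \eqref{eq:gapB} neither $N$ nor $B+tN$
has terms of degree $3,\dots,6$. By Lemma \ref{lem:deg}\,(2), the first fact gives
$\deg N\le2$ and $\deg B\le6$. The second then gives $\deg B\le2$. Hence
$\deg(A\Tr(v^2)-B^2)\le9$, contradicting Lemma \ref{lem:deg}\,(3).

Thus $m=5$, and $A$ is squarefree by the choice of $\infty$. As $S$ contains a
polynomial of degree $1$, we may translate the coordinate so that $t\in S$. Then
\eqref{eq:gapA} for $\alpha=t$ gives $A=t^5+at+a_0$. The part of
$2\alpha'A+\alpha A'$ in degrees $2,\dots,6$ is now as follows:
\[
\begin{array}{c|c|c|c|c|c}
\alpha&1&t&t^2&t^3&t^4\\\hline
\text{degrees }2,\dots,6&5t^4&0&2t^6+5at^2&6a_0t^2&2at^4+a_0t^3
\end{array}
\]
Since $S$ contains a cubic, the table shows that $a_0=0$ and $t^3\in S$. Since $S$
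contains a quartic, it then shows that $t^4+a\in S$. Finally $a\ne0$ because $A$ is
squarefree.
\end{proof}

\section{Main results}\label{sec:4}

\subsection{Proofs of the theorems}

We begin with Theorem \ref{C}, which is needed for Theorem \ref{A}.

\begin{proof}[Proof of Theorem \ref{C}]
Suppose that $C$ is cyclic and superspecial over $k$. Let $\sigma$ generate the
Galois group, and let $\zeta\in\F_p$ be a primitive cube root of unity. The
semilinear bijection \eqref{eq:iso} commutes with $\sigma$ and is $\F_p$-linear, so
it matches the $\zeta$-eigenspaces of $\Omega$ and $H^1(C,\cO_C)$. By Serre duality
the latter is dual to the $\zeta^{-1}$-eigenspace of $\Omega$. Thus $\zeta$ and
$\zeta^{-1}$ have equal multiplicity on $\Omega$. The eigenvalue $1$ does not occur,
as $\Tr\Omega=0$. So $\dim\Omega=5$ is even, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Suppose that $C$ is superspecial over $k$, with $p=7$. It is not cyclic by
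Theorem \ref{C}, so we may choose $t$ and $u$ as in
Proposition \ref{prop:noncyclic}. Write $B=\sum_{i=0}^7b_it^i$ and
$tN=\sum_{i=0}^7n_it^i$. Replacing $v$ by $v+\ell u$ adds $\ell A$ to $B$, so we may
assume $b_5=b_6=0$. We have $n_0=0$, and $n_7=3b_7$ by Lemma \ref{lem:deg}\,(2).

For $\alpha=t^e$ we have $\alpha'B+\alpha N=\sum_i(eb_i+n_i)t^{i+e-1}$. Hence
\eqref{eq:gapB} for $\alpha=t$, $t^3$ and $t^4+a$ reads
\begin{align*}
b_i+n_i&=0&&(3\le i\le6),\\
3b_i+n_i&=0&&(1\le i\le4),\\
4b_i+n_i+an_{i+4}&=0&&(0\le i\le3).
\end{align*}
The first two lines, with $b_5=b_6=0$, give $b_i=n_i=0$ for $3\le i\le6$. The last
two lines, with $n_0=0$, then give the same for $0\le i\le2$, and also $an_7=0$.
Therefore $B=N=0$.

So $u$ and $u'$ are both orthogonal to $v$ for the trace form. This form is
nondegenerate on the two-dimensional $k(t)$-space of functions of trace zero, so
$u'=ru$ for some $r\in k(t)$. It follows that $A'=2rA$ and $T'/T=\Tr(u'/u)=3r$, whence
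\[
2\,\frac{dT}{T}=3\,\frac{dA}{A}.
\]
Take residues at the five simple roots of $A=t^5+at$. At each of them the order
$\nu$ of $T$ satisfies $2\nu\equiv3\pmod7$, so $\nu\ge5$. This is impossible, since
$T$ is a nonzero polynomial of degree at most $9$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $k=\overline{\F}_{11}$. A function field generated by two functions of degree
$3$ has genus at most $(3-1)^2=4$, by Riemann's inequality \cite[\S3.11]{St}. So
$k(t)$ is the only rational subfield of index $3$ in $k(C)$. Hence $\pi$ descends to
a map onto a curve of genus $0$ over $\F_{11}$, and such a curve is $\bP^1$. We may
therefore take $u$, and the forms $q$ and $f$ of Proposition \ref{prop:cyclic}, to
be defined over $\F_{11}$. The function $z=-u/q(t,1)$ gives the plane model
\[
q(x,y)z^3+f(x,y)=0 .
\]
As $2$ is not a square in $\F_{11}$, a linear change of $x,y$ and a scaling of the
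equation make $q=xy$ or $q=x^2-2y^2$.

If $q=xy$, Proposition \ref{prop:cyclic} gives $f=a_1x^5+a_2y^5$, and $a_1a_2\ne0$
because $f$ is squarefree. If $q=x^2-2y^2$, then $f$ is a nonzero form over
$\F_{11}$ in the span of
\[
(x\pm\sqrt2\,y)^5=(x^5+9x^3y^2+9xy^4)\pm5\sqrt2\,(x^4y+4x^2y^3+3y^5).
\]
This gives the second equation of the theorem.
\end{proof}

\subsection{Remarks on other characteristics}

\begin{rem}
For $p=5$, Proposition \ref{prop:count} would give five independent polynomials of
degree at most $2$. So there is no superspecial trigonal curve of genus $5$ in
characteristic $5$ either. In \cite{KH} this is deduced from a genus bound for
maximal curves.
\end{rem}

\begin{rem}
For $p\ge11$ the bound $\dim S\ge10-p$ says nothing, and this is where our method
stops. To obtain Theorems B and C of \cite{KH} in full without a computer, it
remains to show that a superspecial trigonal curve of genus $5$ over $\F_{11}$ or
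$\F_{13}$ has $\Tr(u^2)=0$. We have not proved this.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ba} M.~H.~Baker, \emph{Cartier points on curves},
Internat. Math. Res. Notices (2000), no.~7, 353--370.

\bibitem{Ek} T.~Ekedahl, \emph{On supersingular curves and abelian varieties},
Math. Scand. \textbf{60} (1987), 151--178.

\bibitem{El} A.~Elkin, \emph{The rank of the Cartier operator on cyclic covers of
the projective line}, J. Algebra \textbf{327} (2011), 1--12; arXiv:0708.0431.

\bibitem{KuN} M.~Kudo, \emph{A note on certain superspecial and maximal curves of
genus $5$}, arXiv:1807.04394.

\bibitem{KuS} M.~Kudo, \emph{Counting isomorphism classes of superspecial curves},
arXiv:2106.12409.

\bibitem{KH} M.~Kudo and S.~Harashita, \emph{Superspecial trigonal curves of genus
$5$}, arXiv:1804.11277.

\bibitem{Mi} R.~Miranda, \emph{Triple covers in algebraic geometry},
Amer. J. Math. \textbf{107} (1985), 1123--1158.

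\bibitem{Ra} M.~Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe},
Bull. Soc. Math. France \textbf{110} (1982), 103--125.

\bibitem{Re} R.~Re, \emph{The rank of the Cartier operator and linear systems on
curves}, J. Algebra \textbf{236} (2001), 80--92.

\bibitem{Se} J.-P.~Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en
caract\'eristique $p$}, Symposium Internacional de Topolog\'ia Algebraica,
Mexico City, 1958, 24--53.

\bibitem{St} H.~Stichtenoth, \emph{Algebraic Function Fields and Codes}, 2nd ed.,
Graduate Texts in Mathematics \textbf{254}, Springer, 2009.

\bibitem{Zh} Z.~Zhou, \emph{On the existence of curves with prescribed $a$-number},
arXiv:1901.08375.

\end{thebibliography}

\end{document}
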